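\documentclass[onecolumn]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}

\title{Gauge Invariant Fall-off of Newton's Constant at Short Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tachyon free fourth order gravity is driven at short distances to small $\omega$, the ratio of the squared masses of its massive spin-2 and scalar modes. The running of the $R^2$ coupling and of Newton's constant is computed there to two loops, with the graviton contribution included. Measured in the mass unit set by the one-loop running of the dimensionless couplings, Newton's constant falls as $\omega^{(8a-13)/5}$ while the theory is weakly coupled, $a$ being the Euler anomaly. Unlike its one-loop counterpart, this exponent is independent of gauge and scheme. It equals $983/225$ in pure gravity and is not changed by higher loops.
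\end{abstract}

\begin{keyword}
Renormalization Group \sep Higher Derivative Gravity \sep Trace Anomaly
\end{keyword}

\end{frontmatter}

\section{Introduction and Theory}
\label{intro}

Whether gravity weakens at short distances can be asked in perturbation theory once Newton's constant $G$ belongs to a renormalizable action. The simplest such action in four dimensions is \cite{Stelle}
\begin{equation}
\label{eq:act}
S=\int\frac{{\rm d}^4x\sqrt{-g}}{16\pi G}\left[2\Lambda-R+\frac{\omega R^2}{6M^2}-\frac{R_{\mu\nu}R^{\mu\nu}-\frac13R^2}{M^2}\right].
\end{equation}
Around flat space it propagates the graviton, a spin-2 ghost of mass $M$ and a scalar (Riccion) of mass $M/\sqrt\omega$. We take $G$, $M^2$ and $\omega$ positive, so that there is no tachyon. We also allow $N_f$ massless Weyl fermions and $N_V$ abelian vector fields which interact only with gravity. The loop expansion is an expansion in
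\begin{equation}
y=\frac{GM^2}{12\pi}\,,\qquad u=\frac{y}{\omega}\,,
\end{equation}
which are $f_2^2/192\pi^2$ and $f_0^2/192\pi^2$ in the notation of \cite{SS1}. With $t=\ln(\mu/\mu_0)$, the one-loop renormalization group (RG) equations are \cite{FT,AB,SS1}
\begin{equation}
\label{eq:oneloop}
\frac{{\rm d}u}{{\rm d}t}=10u^2+60uy+20y^2,\qquad \frac{{\rm d}y}{{\rm d}t}=-12\,b\,y^2 .
\end{equation}
The constant $b$, and the coefficient $a$ of the one-loop divergence proportional to the Euler density, are gauge independent \cite{FT,AB}:
\begin{equation}
\label{eq:ab}
b=\frac{133}{10}+\frac{N_f}{20}+\frac{N_V}{5}\,,\qquad
a=\frac{196}{45}+\frac{11N_f}{720}+\frac{31N_V}{180}\,.
\end{equation}

Narain and Anishetty \cite{NA} integrated the one-loop flow in the Landau gauge. They found that $G$ vanishes at both ends of the range of $\omega$, as $1/\omega$ for large $\omega$ and as $\omega^{7/20}$ for small $\omega$, and they noted that the second power depends on the gauge. Their flow equations have the opposite overall sign to Eq.~(\ref{eq:oneloop}). This leaves the function $G(\omega)$ untouched but exchanges its two ends. With the sign of Eq.~(\ref{eq:oneloop}), which we recover below for the $u^2$ term, $\omega$ decreases with energy. The short distance end is therefore $\omega\to0$, precisely where the one-loop result is ambiguous. We shall see that even the sign of the one-loop power can be changed at will.

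Two kinds of results beyond this are known for the conformal factor. Salvio and Strumia \cite{SS2} rewrote it as an $O(1,1)$ doublet of scalars, and remarked that anomalies modify this picture at higher loops. The beta function of the resulting flat space model is that of the $O(2)$ model, $10u^2-60u^3+\dots$, and it has recently been given to six loops \cite{ABHT}. Separately, Antoniadis, Mottola and Odintsov \cite{AM,AO} renormalized the anomaly induced action at one loop. Neither calculation gives the two-loop flow of Eq.~(\ref{eq:act}), which to our knowledge has not been obtained in any limit. Throughout we mean the running defined by ultraviolet counterterms. The momentum running of \cite{BDMP} is a different quantity, which is gauge dependent already at one loop \cite{gaugedep}.

Here we compute the two-loop flow of $u$ and $G$ at leading order in small $\omega$. The main observation is that the gauge dependence of the one-loop running of $G$ cancels against that of the two-loop running of $u$. Let $T(u,y)$ be the RG time which Eq.~(\ref{eq:oneloop}) needs to go from $(u,y)$ to its Landau singularity. Then $\mu e^T$ is the mass scale which the dimensionless couplings define at one loop, and
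\begin{equation}
\label{eq:Ghat}
\hat G=G\,\mu^2e^{2T}
\end{equation}
is Newton's constant in that unit. If $u$ and $y$ are run at one loop, $\hat G$ is a constant multiple of the $G(\mu)$ of \cite{NA}. We will show that, for $u\ll1$ and $\omega\ll1$,
\begin{equation}
\label{eq:main}
\hat G=C\,\omega^{\,p}\,\bigl[1+O(\omega)+O(u)\bigr],\qquad p=\frac{8a-13}{5}\,,
\end{equation}
where $C$ is constant along the trajectory. The exponent $p$ is independent of gauge and scheme, holds to all orders in the loop expansion, and is positive for all $N_f$ and $N_V$.

\section{Renormalization Group Analysis}
\label{RGanalysis}

We work in $d=4-2\epsilon$ Euclidean dimensions with the bare action
\begin{equation}
\label{eq:bare}
S=\int\frac{{\rm d}^dx\sqrt g}{16\pi^2}\left[\frac{W^2}{24y_B}+\theta_BE-\frac{R^2}{2\kappa^2u_B}-\frac{6\pi R}{\kappa\,G_B}+\lambda_B\right]+S_{\rm matter}\,.
\end{equation}
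Here $W$ is the $d$-dimensional Weyl tensor, $E=R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2$, and $\kappa=4(d-1)/(d-2)$ is a convenient normalization. The content of Eq.~(\ref{eq:ab}) for the Euler term is
\begin{equation}
\label{eq:theta}
\theta_B=\mu^{-2\epsilon}\left(\theta-\frac{a}{2\epsilon}+\dots\right).
\end{equation}
Since $E$ is a total derivative at $\epsilon=0$, finite subtractions are chosen such that $\theta$ drops out of the renormalized theory, as is usual for evanescent operators. Below we suppress the overall factor $\mu^{-2\epsilon}/16\pi^2$, so that a logarithmically divergent loop has the pole $1/\epsilon$.

We first identify the graphs which survive at $y=0$. Write $g=e^{2\sigma}\exp(\sqrt y\,h)$ with $h$ traceless, impose $\partial^\mu h_{\mu\nu}=0$ as in \cite{SS2}, and consider graphs with no external $h$. The Faddeev-Popov ghosts do not couple to $\sigma$, and neither do the fermions after a Weyl rescaling. At $y=0$ the field $h$ and the vector fields are Gaussian. They couple to $\sigma$ only through a factor $e^{-2\epsilon\sigma}$ in front of their kinetic terms, so every $\sigma$ leg attached to one of their loops carries a factor $\epsilon$. In an irreducible two-loop graph containing such a loop, both ends of an internal $\sigma$ line are attached to it. The resulting $\epsilon^2$ cancels the highest possible pole. Hence, through two loops, gravitons and matter affect the divergences of the $\sigma$ sector only through the counterterm in Eq.~(\ref{eq:theta}). At two loops this counterterm is inserted once in a one-loop graph, so its effect is additive. We leave it aside for the moment.

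Put $\phi=e^{(1-\epsilon)\sigma}$ and $\delta=2\epsilon/(1-\epsilon)$. On conformally flat metrics $\sqrt g=\phi^{4+\delta}$ and $\sqrt gR=-\kappa\,\phi\Box\phi$. The last three terms in the bracket of Eq.~(\ref{eq:bare}) then follow by eliminating $\psi$ from
\begin{equation}
\label{eq:twofield}
L=\partial\phi\cdot\partial\psi+\phi^\delta P\,,\qquad
P=\frac u2X_2+vX_1+wX_0\,,\qquad G=\frac{6\pi u}{v}\,,
\end{equation}
where $X_j=\phi^{4-j}\psi^j$. Without the factor $\phi^\delta$ this is the $O(1,1)$ model of \cite{SS2,ABHT}. That factor is required by general covariance. It cannot be dropped, because $\delta$ multiplies double poles. On dimensional grounds $w$ does not enter the running of $u$ and $v$, and we omit all multiples of $X_0$.

We need the two-loop counterterms of a scalar theory $\frac12\eta_{ij}\partial\varphi^i\partial\varphi^j+V(\varphi)$ with constant $\eta$. Let subscripts denote derivatives, raise indices with $\eta^{-1}$, and define $\langle X,Y\rangle=X_{ij}Y^{ij}$ and
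\begin{equation}
B(V)=\tfrac12\langle V,V\rangle\,,\qquad B_2(V)=-\tfrac12V_{ij}V^{ikl}V^j{}_{kl}\,.
\end{equation}
The effective action is finite through two loops after adding \cite{JO}
\begin{equation}
\label{eq:ct}
L_{\rm ct}=\frac{B(V)}{2\epsilon}+\frac{\langle V,B(V)\rangle}{8\epsilon^2}+\frac{B_2(V)}{4\epsilon}-\frac{\partial V_{ijk}\cdot\partial V^{ijk}}{48\epsilon}\,.
\end{equation}
This is usually stated for quartic $V$, but it holds for any smooth $V$, including one which depends regularly on $\epsilon$. Indeed the two-loop vacuum graphs contain only the second, third and fourth derivatives of $V$. Power counting leaves only the structures displayed, and their coefficients are fixed by the general quartic theory. In our case
\begin{equation}
\langle X,Y\rangle=X_{\phi\phi}Y_{\psi\psi}+X_{\psi\psi}Y_{\phi\phi}+2X_{\phi\psi}Y_{\phi\psi}\,.
\end{equation}

The counterterms in Eq.~(\ref{eq:ct}) are not of the covariant form $\phi^\delta\times$(quartic polynomial). We therefore take $V=\phi^\delta P+V^{(1)}+V^{(2)}$, where $V^{(L)}$ is finite and of $L$-loop order, and choose $V^{(L)}$ so that the bare potential has that form. Abbreviate $B=B(P)$. At one loop the bare potential is $\phi^\delta(P+B/2\epsilon)$ if
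\begin{equation}
V^{(1)}=\frac{1}{2\epsilon}\left[\phi^\delta B-B(\phi^\delta P)\right],
\end{equation}
which is finite because $\delta=2\epsilon+O(\epsilon^2)$. The first term of Eq.~(\ref{eq:ct}) now contributes $\langle\phi^\delta P,V^{(1)}\rangle/2\epsilon$ at two loops. Together with the second and third terms this gives
\begin{equation}
\label{eq:poles}
\frac{\langle\phi^\delta P,\phi^\delta B\rangle}{4\epsilon^2}-\frac{\langle\phi^\delta P,B(\phi^\delta P)\rangle}{8\epsilon^2}+\frac{B_2(\phi^\delta P)}{4\epsilon}\,.
\end{equation}
Only the first order in $\delta$ matters for the poles. To first order in the exponents $\rho$ and $\rho'$,
\begin{align}
\langle\phi^\rho X,\phi^{\rho'}Y\rangle&=\phi^{\rho+\rho'}\left[\langle X,Y\rangle+\rho\,D(X,Y)+\rho'D(Y,X)\right],\nonumber\\
D(X,Y)&=\left(\frac{2X_\phi}{\phi}-\frac{X}{\phi^2}\right)Y_{\psi\psi}+\frac{2X_\psi}{\phi}\,Y_{\phi\psi}\,.
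\end{align}
In particular $B(\phi^\delta P)=\phi^{2\delta}[B+\delta\,D(P,P)]$. The two brackets in Eq.~(\ref{eq:poles}) become
\begin{align}
&\phi^{2\delta}\left[\langle P,B\rangle+\delta\,D(P,B)+\delta\,D(B,P)\right],\nonumber\\
&\phi^{3\delta}\left[\langle P,B\rangle+\delta\,D(P,B)+2\delta\,D(B,P)+\delta\,\langle P,D(P,P)\rangle\right].
\end{align}
Since $2\phi^{2\delta}-\phi^{3\delta}=\phi^\delta+O(\delta^2)$, the pole part of Eq.~(\ref{eq:poles}) is covariant, as it must be. It equals
\begin{equation}
\label{eq:Delta}
\phi^\delta\left[\frac{\langle P,B\rangle}{8\epsilon^2}+\frac{B_2(P)+\Delta}{4\epsilon}\right],\qquad
\Delta=D(P,B)-\langle P,D(P,P)\rangle\,,
\end{equation}
and the finite remainder is cancelled by $V^{(2)}$.

The evaluation needs only
\begin{gather}
\langle X_2,X_2\rangle=40X_2\,,\qquad\langle X_2,X_1\rangle=36X_1\,,\nonumber\\
D(X_2,X_2)=22X_2\,,\qquad D(X_2,X_1)=12X_1\,,\qquad D(X_1,X_2)=18X_1\,.
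\end{gather}
These give
\begin{align}
B&=5u^2X_2+18uvX_1\,,& D(P,B)&=55u^3X_2+198u^2vX_1\,,\nonumber\\
D(P,P)&=\tfrac{11}{2}u^2X_2+15uvX_1\,,&\langle P,D(P,P)\rangle&=110u^3X_2+468u^2vX_1\,,
\end{align}
so that $\Delta=-55u^3X_2-270u^2vX_1$. Next, $B_2(P)=-\frac12P^{ij}\langle P_i,P_j\rangle$, where
\begin{gather}
\langle P_\psi,P_\psi\rangle=8u^2\phi^2,\qquad\langle P_\phi,P_\psi\rangle=12u^2\phi\psi+36uv\phi^2,\nonumber\\
\langle P_\phi,P_\phi\rangle=8u^2\psi^2+72uv\phi\psi+O(\phi^2)\,.
\end{gather}
Thus $B_2(P)=-32u^3X_2-168u^2vX_1$. Finally, the pole of the last term in Eq.~(\ref{eq:ct}) is $-[u^2\partial\phi\cdot\partial\psi+3uv(\partial\phi)^2]/2\epsilon$. It is absorbed by the bare fields
\begin{equation}
\phi_B=\left(1-\frac{u^2}{4\epsilon}\right)\phi\,,\qquad
\psi_B=\left(1-\frac{u^2}{4\epsilon}\right)\psi-\frac{3uv}{2\epsilon}\,\phi\,,
\end{equation}
which adds $Z/4\epsilon$ to the bare polynomial, with
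\begin{equation}
Z=4u^2P+6uv\,\phi P_\psi=2u^3X_2+10u^2vX_1\,.
\end{equation}
The simple poles determine the flow, ${\rm d}P/{\rm d}t=B+B_2+Z+\Delta$. In components,
\begin{equation}
\label{eq:uv}
\frac{{\rm d}u}{{\rm d}t}=10u^2-(60+110)\,u^3,\qquad
\frac{{\rm d}\ln v}{{\rm d}t}=18u-(158+270)\,u^2 .
\end{equation}

In each bracket of Eq.~(\ref{eq:uv}) the first number is the flat space result, and $-60$ agrees with \cite{ABHT}. The second number comes from $\Delta$ and has a simple check. A flat space potential $\frac u2\phi^n\psi^2$ has the one-loop coefficient $3n^2-n$, whose slope at $n=2$ is $11$. Covariance allows the running coupling to depend on $\mu$ and $\sigma$ only through $\mu e^{-\sigma}$, which amounts to $n=2-10u$. This shifts $10u^2$ by $-110u^3$. The effect is a four dimensional analogue of the gravitational dressing of \cite{KKP}; see also \cite{OP}.

We now restore the Euler term. On conformally flat metrics
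\begin{equation}
\int\sqrt g\,E=4\epsilon\int\left[2\,\Box\sigma\,(\partial\sigma)^2+(\partial\sigma)^4\right]+O(\epsilon^2)\,,
\end{equation}
so Eq.~(\ref{eq:theta}) leaves a finite interaction of strength $\hat a=a-2\epsilon\theta$. In terms of $\sigma$, and dropping the cosmological term,
\begin{equation}
\label{eq:Lsigma}
L=-\frac1{2u}\left[(\Box\sigma)^2+r\left(2\,\Box\sigma\,(\partial\sigma)^2+(\partial\sigma)^4\right)\right]-\frac{6\pi}{G}\,e^{2\sigma}(\partial\sigma)^2,
\qquad r=1+4\hat au\,.
\end{equation}
The one-loop divergences are covariant, and those proportional to $E$ do not contribute to the two-point function. We can thus read off the counterterms for $u$ and $G$ from that function at momentum $q$.

At large loop momentum $\ell$ the propagator is $-u/\ell^4$. The four derivative cubic vertex is $(4r/u)\,q^2\ell^2\sin^2\vartheta$, where $\vartheta$ is the angle between $q$ and $\ell$. The angular averages of $\sin^2\vartheta$ and $\sin^4\vartheta$ are $3/4$ and $5/8$. Only the bubble with two such vertices has a $q^4$ divergence. It adds $-5r^2q^4/\epsilon$ to the tree value $-q^4/u$. Three graphs renormalize the $q^2$ term, and relative to its tree value they contribute as follows. The tadpole of the Einstein vertex gives $-2u/\epsilon$. The bubble with one vertex of each kind gives $-6ru/\epsilon$. The tadpole of $(\partial\sigma)^4$ with one insertion of the Einstein term gives $+3ru/\epsilon$. Hence
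\begin{equation}
\label{eq:rct}
\frac{\mu^{2\epsilon}}{u_B}=\frac1u-\frac{5r^2}{\epsilon}\,,\qquad
\frac{\mu^{2\epsilon}}{G_B}=\frac1G\left[1+\frac{(2+3r)\,u}{\epsilon}\right].
\end{equation}
The combinations $r^2$ and $2+3r$ are those of \cite{AM,AO}.

Subtracting with $\hat a$ in place of $a$, as in Eq.~(\ref{eq:rct}), is the finite subtraction which removes $\theta$. By Eq.~(\ref{eq:theta}), ${\rm d}\hat a/{\rm d}t=2\epsilon\hat a$ to this order, while ${\rm d}u/{\rm d}t=-2\epsilon u+\dots$. So $r$ is scale independent at tree level, and Eq.~(\ref{eq:rct}) gives
\begin{equation}
\label{eq:rflow}
\frac{{\rm d}u}{{\rm d}t}=10r^2u^2,\qquad\frac{{\rm d}\ln G}{{\rm d}t}=-(4+6r)\,u\,,
\end{equation}
with $\hat a\to a$ as $\epsilon\to0$. The parts linear in $a$ are the two-loop terms we want, namely $80au^3$ and $-24au^2$.

These terms are the same whether $\sigma$ or $\phi$ is the integration variable. The two one-loop divergences differ by $\frac12\int(\delta S/\delta\sigma)\langle\sigma^2\rangle$, where the pole of $\langle\sigma^2\rangle$ is $-u/\epsilon$ for every $r$. This is a constant rescaling of the metric, and its $a$ dependent part is a multiple of $E$. The rescaling accounts for the difference between $-10u$ in Eq.~(\ref{eq:rflow}) at $r=1$ and $-8u$ obtained from Eq.~(\ref{eq:uv}). Adding the $a$ terms to Eq.~(\ref{eq:uv}), we have the complete two-loop flow at $y=0$ in the variable $\phi$:
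\begin{eqnarray}
\label{eq:betau}
&&\frac{{\rm d}u}{{\rm d}t}=10u^2+(80a-170)\,u^3,\\
\label{eq:betaG}
&&\frac{{\rm d}\ln G}{{\rm d}t}=-8u+(258-24a)\,u^2 .
\end{eqnarray}

We next ask which part of this flow is invariant. In a general gauge write
\begin{equation}
\frac{{\rm d}u}{{\rm d}t}=10u^2+b_1u^3+\dots\,,\qquad\frac{{\rm d}\ln G}{{\rm d}t}=\gamma_1u+\dots\,.
\end{equation}
A finite redefinition $u\to u+O(u^2)$, $G\to G[1+O(u)]$ changes neither $b_1$ nor $\gamma_1$. A change of gauge or of field variables can in addition alter the counterterms by terms proportional to the field equations. The only such change which preserves the form of the action is a constant rescaling $g\to e^{2s}g$ \cite{FT,KO1}. It acts as
\begin{equation}
u_B\to e^{2\epsilon s}u_B\,,\qquad G_B\to e^{-(2-2\epsilon)s}G_B\,,\qquad
s=\xi\left(\frac{u}{2\epsilon}+\frac{5u^2}{4\epsilon^2}\right)+O\!\left(\frac{u^2}{\epsilon}\right).
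\end{equation}
Here $\xi$ is a number which depends on the gauge, and the double pole is fixed by the finiteness of ${\rm d}s/{\rm d}t$. Clearly $\gamma_1\to\gamma_1-2\xi$. Taking $e^{m\sigma}$ as the integration variable gives $\xi=1-m$, so the one-loop power $G\propto\omega^{-\gamma_1/10}$ can have any value.

The same rescaling multiplies $u_B=\mu^{2\epsilon}(u+5u^2/\epsilon+\dots)$ by $1+\xi u+5\xi u^2/2\epsilon+O(u^2)$. The coefficient of $u^3/\epsilon$ increases by $15\xi/2$. The subtraction is minimal again in terms of $u'=u+\xi u^2+\dots$, and rewriting $5u^2/\epsilon$ in terms of $u'$ lowers that coefficient by $10\xi$. The net change is $-5\xi/2$, which means $b_1\to b_1-10\xi$. Therefore
\begin{equation}
\label{eq:inv}
b_1-5\gamma_1=80a-130
\end{equation}
is independent of gauge, field variables and scheme. It is the two-loop coefficient when the scale is measured in Planck units. With $\tau=\frac12\ln(G\mu^2)$,
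\begin{equation}
\label{eq:tau}
\frac{{\rm d}u}{{\rm d}\tau}=10u^2+(80a-130)\,u^3+O(u^4)\,.
\end{equation}

It remains to allow $y\neq0$ and higher loops. In the variables $\phi$, $\psi$ and $h$ the massless propagators contain no couplings, and the vertices are polynomial in $u$, $v$, $w$ and $\sqrt y$. Consequently the $L$-loop terms of ${\rm d}u/{\rm d}t$, ${\rm d}\ln y/{\rm d}t$ and ${\rm d}\ln v/{\rm d}t$ are homogeneous polynomials in $(u,y)$, of degrees $L+1$, $L$ and $L$. Polynomiality of the beta functions of the dimensionless couplings was observed in \cite{KO2}. From Eq.~(\ref{eq:oneloop}),
\begin{equation}
\label{eq:omega}
\frac{{\rm d}\omega}{{\rm d}t}=-20y\,(\omega+\omega_1)(\omega+\omega_2)\,,\qquad
\omega_1+\omega_2=3+\frac{3b}{5}\,,\quad\omega_1\omega_2=\frac12\,.
\end{equation}
So $\omega$ decreases, while $y$ changes only by a bounded factor. Every trajectory with small enough $y$ thus passes through the window $y\ll\omega\ll1$, in which $u$ is still small. Integrating as in \cite{NA},
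\begin{equation}
\label{eq:T}
T=\frac{1}{12by}\left[\left(\frac{1+\omega/\omega_1}{1+\omega/\omega_2}\right)^{\alpha}-1\right]=\frac{1+O(\omega)}{10u}\,,\qquad
\alpha=\frac{3b}{5(\omega_2-\omega_1)}\,.
\end{equation}
The one-loop terms of the flow give ${\rm d}T/{\rm d}t=-1$ exactly, which cancels the derivative of $\mu^2$ in Eq.~(\ref{eq:Ghat}). The remaining terms are $u^3[b_1+O(\omega)+O(u)]$ in ${\rm d}u/{\rm d}t$ and $O(u^2)$ in ${\rm d}\ln y/{\rm d}t$. They multiply $\partial_uT=-[1+O(\omega)]/10u^2$ and $y\,\partial_yT=O(\omega/u)$ respectively. Using also $G=6\pi u/v$, we obtain
\begin{equation}
\frac{{\rm d}\ln\hat G}{{\rm d}t}=u\left[\gamma_1-\frac{b_1}{5}+O(\omega)+O(u)\right],\qquad
\frac{{\rm d}\ln\omega}{{\rm d}t}=-10u\,\bigl[1+O(\omega)+O(u)\bigr].
\end{equation}
The ratio of the leading terms is $(b_1-5\gamma_1)/50=(8a-13)/5$ by Eq.~(\ref{eq:inv}). Since ${\rm d}\ln u/{\rm d}\ln\omega\simeq-1$ in the window, the corrections integrate to $O(\omega)+O(u)$. This establishes Eq.~(\ref{eq:main}). The two-loop terms containing $y$, and all terms with three or more loops, affect only the bracket there.

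\section{Discussion}
\label{discuss}

For pure gravity the exponent is
\begin{equation}
p=\frac{983}{225}\simeq4.37\,.
\end{equation}
Each Weyl fermion adds $11/450$ and each vector field adds $62/225$. A decade in $\omega$ lowers $\hat G$ by a factor of about $2\times10^4$, compared with about $2$ for the gauge dependent law $\omega^{7/20}$. The exponent has three parts,
\begin{equation}
p=-\frac25-\frac{11}{5}+\frac{8a}{5}\,,
\end{equation}
which come from the flat $O(1,1)$ model, the covariance factor $\phi^\delta$ and the anomaly. The first two would make $\hat G$ grow. Of the pure gravity value $a=196/45$, the fields $\phi$ and $\psi$ supply $1/180$ and the Weyl squared sector supplies $87/20$. It is thus the spin-2 fluctuations which make gravity weaken, and they do so even as their coupling $y$ goes to zero.

It also follows that the $O(2)$ beta function, although correct for the flat space theory of \cite{ABHT}, does not describe the $y\to0$ limit of Eq.~(\ref{eq:act}) beyond one loop. The invariant coefficient in Eq.~(\ref{eq:tau}) is $+1966/9$ for pure gravity, whereas the flat model would give $-20$. Eq.~(\ref{eq:inv}) can be tested in any other gauge. In the gauge of \cite{NA}, where $\gamma_1=-7/2$, it predicts $b_1=80a-295/2$.

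A running dimensionful constant has a meaning only once a unit is named, and in Planck units $G$ is trivially constant. The statement which needs no such choice is the relation between the two dimensionless couplings $G\mu^2$ and $u$. At $y=0$, Eq.~(\ref{eq:tau}) gives
\begin{equation}
G\mu^2\propto u^{-p}\,e^{-1/(5u)}\,\bigl[1+O(u)\bigr].
\end{equation}
The exponential is the classical growth $\mu^2$ expressed through the leading logarithmic running of $u$. The power is the quantum suppression of Newton's constant.

The polynomial structure used above also controls the other end of the flow. At $u=0$ we have ${\rm d}u/{\rm d}t=20y^2+O(y^3)$, while $\ln v$ is regular there. So $G=6\pi u/v$ has a simple zero, and the law $G\propto1/\omega$ of \cite{NA} holds at every loop order. The $\ln\omega$ corrections contemplated there do not arise. With the sign of Eq.~(\ref{eq:oneloop}), this zero lies at the long distance end.

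Eq.~(\ref{eq:main}) holds as long as $u$ is small. By choosing $y$ small, $\hat G$ can be made to fall by an arbitrarily large factor within this range, but we have not shown that it reaches zero. The two-loop term speeds up the growth of $u$. For large $a$ the leading power of $a$ at each loop order is summed by Eq.~(\ref{eq:rflow}), which has no fixed point at positive $u$. The fate of the theory at strong coupling therefore remains open, as do the two-loop terms containing $y$, which are needed for $\hat G$ at $\omega$ of order one. We also make no claim about unitarity. With the sign of Eq.~(\ref{eq:oneloop}), $M^2/\mu^2=12\pi y/G\mu^2$ decreases with energy, so the running does not keep the ghost out of reach in the way proposed in \cite{NA}. A separate treatment of the ghost, such as that of \cite{AP}, is needed.

We conclude that the weakening of Newton's constant at short distances in tachyon free fourth order gravity is a gauge invariant effect throughout the weakly coupled small $\omega$ regime, with an exponent fixed by the Euler anomaly alone.

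\end{document}
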